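# Domain wall friction and velocity at strong coupling from the static horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in holographic Einstein–scalar theories with a first order transition between two black brane phases, the friction coefficient of a domain wall is an integral over the horizon of the static wall. This fixes the velocities of planar and spherical bubbles exactly to first order in the supercooling, for any ratio of the entropies of the two phases. For monotonic walls we bound the friction, and with it the error of the perfect fluid formula, using only homogeneous solutions. Near a critical endpoint we obtain the planar velocity at every supercooling up to the spinodal.

---

**Introduction.** A first order transition in the early universe would proceed through the growth of bubbles, and its gravitational wave signal depends strongly on how fast their walls move [1]. Energy and momentum conservation give two conditions at a wall, one fewer than is needed to fix its velocity [2]. The missing information is the rate at which the wall produces entropy. At weak coupling it can be obtained from kinetic theory (see [3] for recent work).

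At strong coupling the velocity has been measured in time-dependent holographic simulations [4–6]. Janik, Järvinen, Soltanpanahi and Sonnenschein [5] found that planar bubbles are well described by the perfect fluid formula

$$
v=\Big(1-\frac{\varepsilon_L+p_H}{\varepsilon_H+p_L}\Big)^{-1}\tanh\int_{p_A}^{p_C}\frac{dp}{(\varepsilon+p)c_s}. \tag{1}
$$

Here $H$ and $L$ label the high and low entropy phases, $p_A$ is the pressure of the supercooled medium and $p_C$ is the pressure inside the bubble. They expected their picture to require low viscosity and a large entropy ratio. Relations of this kind for curved walls were derived in [7].

The conservation laws do not fix $p_C$, so a further condition is needed. For a large jump in the number of degrees of freedom, the fluid in front of the wall can be taken to comove with it at the critical temperature $T_c$ [8]. Alternatively one can assume local thermal equilibrium (LTE), meaning that no entropy is produced, which gives an upper bound on $v$ [9]. Friction itself has been modelled for probe branes [10], and recently matched to a holographic correlator within a scalar–fluid effective theory [11].

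In this letter we derive the missing condition from the Einstein equations. Our main result is the friction formula (7), with the velocities (11) and (12). It includes full backreaction and requires neither a derivative expansion nor a large entropy ratio. We then bound the friction from above, which gives a lower bound on the velocity, and go beyond linear response for thick walls.

The method is that of Hawking and Hartle [12], which Eling and Oz used for the bulk viscosity [13]. The integrand of (7) is also the dissipation function of the horizon Stokes flows that determine the conductivity of holographic lattices [14]. What is new here is its role as the law of motion of a free phase boundary, and the consequences of that law.

**The holographic framework.** For a field theory in $n\ge2$ spatial dimensions we take

$$
S=\frac1{16\pi G}\int d^{n+2}x\sqrt{-g}\,\Big[R-\frac12(\partial\phi)^2-V(\phi)\Big],\qquad U\equiv-\frac Vn, \tag{2}
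$$

with AdS asymptotics and constant sources. This class contains the model of [4] and the nonconformal model of [5]. Two black branes coexist at $T_c$ and pressure $p_c$. They have entropy densities $s_H>s_L$, enthalpy densities $w_{H,L}=T_cs_{H,L}$ and sound speeds $c_{H,L}$. We set $r=s_L/s_H$.

A planar wall depends on the boundary coordinate $x$ and is invariant under translations, rotations and reflections of the other $n-1$ spatial coordinates $\vec y$. We write $g_{yy}=a^2=e^{2\alpha}$, so that a homogeneous horizon has $s=a^n/4G$. For any derivative $\partial$ we define

$$
Q[\partial]=n(n-1)(\partial\alpha)^2+\tfrac12(\partial\phi)^2 . \tag{3}
$$

We make two regularity assumptions.

(A) In its rest frame, a steady wall is a stationary geometry with a smooth future event horizon obeying the area theorem. As $x\to\pm\infty$ the horizon data and their derivatives approach those of boosted black branes exponentially.

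(B) Slow walls form a smooth family through the static wall, with this falloff uniform in the family.

Static and moving walls have been found numerically [4,5,15]. We do not prove their existence.

**Entropy production at a moving wall.** In ingoing coordinates, the most general degenerate metric on such a horizon and its null generator are

$$
ds^2=b^2(dx-u\,dt)^2+a^2d\vec y^{\,2},\qquad k=\partial_t+u\,\partial_x ,
$$

where $a,b,u$ depend on $x$ and $\nabla_kk=\kappa k$. As in flowing black funnels [16], $k$ is not a Killing vector. Define

$$
J(x)=\frac{u\,b\,a^{n-1}}{4G}.
$$

Far from the wall $u$ is the fluid velocity, $b=\gamma a$ and $\kappa=2\pi T/\gamma$, where $\gamma$ is the Lorentz factor. There $J=s\gamma u$ is the entropy flux.

Taking the Lie derivative of the horizon metric along $k$, we find that the expansion tensor has one eigenvalue $\partial_x(ub)/b$ and $n-1$ eigenvalues $u\,\partial_x\alpha$. Its trace is $\theta=4G\,\partial_xJ/(ba^{n-1})$. Since $R_{\mu\nu}k^\mu k^\nu=\frac12(u\,\partial_x\phi)^2$, the Raychaudhuri equation reads

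$$
\kappa\theta-u\,\partial_x\theta=\big[\theta-(n-1)u\,\partial_x\alpha\big]^2+(n-1)(u\,\partial_x\alpha)^2+\tfrac12(u\,\partial_x\phi)^2 . \tag{4}
$$

Let the fluid enter from $x=-\infty$. The area theorem gives $\theta\ge0$, so $J$ and $u$ are positive everywhere and each generator crosses the whole wall. Because $\kappa/u$ has positive limits at both ends, we can choose an affine parameter $\lambda$ running from $0$ to $\infty$. In the parameter $\tau=\ln\lambda$ we have $\kappa=1$, and the left side of (4) becomes $(\partial_\tau-\partial_\tau^2)\ln J$.

The second derivative drops out on integration. Moreover the energy flux $w\gamma^2u=\gamma TJ$ is the same at both ends. We obtain the sum rule

$$
\ln\frac{(\gamma T)_{\rm in}}{(\gamma T)_{\rm out}}=\ln\frac{J_{\rm out}}{J_{\rm in}}
=\int d\tau\Big[(\partial_\tau\ln ub)^2+(n-1)(\partial_\tau\alpha)^2+\tfrac12(\partial_\tau\phi)^2\Big], \tag{5}
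$$

valid at any velocity. The right side is strictly positive whenever the entropy densities on the two sides differ. Hence no such wall with a flux through it satisfies the LTE condition $(\gamma T)_{\rm in}=(\gamma T)_{\rm out}$ exactly.

**Friction from the static horizon.** The sum rule involves the moving geometry, but at small flux only the static one is needed. We expand (4) in the incoming flux $J$.

At zeroth order $u=\theta=0$, and $\kappa=2\pi T_c$ is constant by the zeroth law. At first order only the term $\kappa\theta$ survives, so $\theta=O(J^2)$. This fixes the flow of the generators,

$$
u=\frac{4GJ}{b\,a^{n-1}}+O(J^2).
$$

At second order (4) gives $2\pi T_c\,\theta=u^2Q[\partial_x]$, where $Q$ is evaluated on the static solution. The first order corrections to $a$, $b$, $\phi$ and $\kappa$ do not appear. Integrating $\partial_xJ=ba^{n-1}\theta/4G$ across the wall yields

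$$
T_c\,(J_{\rm out}-J_{\rm in})=\mu\,\frac{J^2}{s_L^2}+O(J^3), \tag{6}
$$

with the friction coefficient

$$
\boxed{\;\mu=\frac{2G s_L^2}{\pi}\int_{-\infty}^{\infty}\frac{d\ell}{a^{n-1}}\left[n(n-1)\Big(\frac{d\ln a}{d\ell}\Big)^2+\frac12\Big(\frac{d\phi}{d\ell}\Big)^2\right]\;} \tag{7}
$$

Here $d\ell=b\,dx$ is the proper length along the static horizon, so (7) does not depend on the bulk coordinates.

As a check, take a slowly varying horizon, for which $b=a$. The dissipation (6) then becomes $\int dx\,[\frac{2(n-1)}n\eta+\zeta](\partial_xu)^2$ with $\eta=s/4\pi$ and $\zeta=\eta\,(d\phi_h/d\ln s)^2$, where $\phi_h$ is the horizon value of the scalar. These are the known viscosities [13].

From now on we count $J$ as positive from $H$ to $L$. Conservation of $\gamma TJ$ turns (6) into $T_H-T_L=\mu J/s_L^2$ at first order, for either sign of $J$. Momentum conservation makes the pressures on the two sides equal up to $O(J^2)$. Calling their common value $p_c+\delta p$, we have $T_{H,L}-T_c=\delta p/s_{H,L}$, and therefore

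$$
\delta p=-\frac{\mu J}{(1-r)s_L}. \tag{8}
$$

This is the missing junction condition.

**An interface between two temperatures.** The first configuration of [5] has the $H$ phase on the left at $T_A>T_c$ and the $L$ phase on the right at $T_c$, both initially at rest. Linearized in $T_A-T_c$, the prediction of [5] is

$$
v_0=\frac{|T_A-T_c|}{T_c\,c_H}.
$$

The outgoing sound waves leave the fluids next to the wall with velocities $u_H=v_0-\delta p/(w_Hc_H)$ and $u_L=\delta p/(w_Lc_L)$. The flux is $J=s_H(u_H-v)=s_L(u_L-v)$. We introduce

$$
Z=(1-r)^2w_Hc_H,\qquad f=\frac\mu Z,\qquad q=\frac{c_H}{r\,c_L}. \tag{9}
$$

Then (8) reads $\delta p=fw_Hc_H(u_H-u_L)$. Solving these linear equations gives

$$
v=v_0\,\frac{(1-r)^{-1}+fq}{1+f+fq}. \tag{10}
$$

For every $f\ge0$, the ratio $v/v_0$ lies between $q/(1+q)$ and $1/(1-r)$. At small $r$ and comparable sound speeds, this configuration therefore agrees with perfect fluid hydrodynamics however large the friction is.

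**Nucleated bubbles.** Consider next a bubble of the $L$ phase, with its interior at rest, in a medium at $T_A<T_c$. We define the driving pressure from the equation of state alone,

$$
\Delta p=p_L(T_A)-p_H(T_A)\simeq(1-r)(p_c-p_A).
$$

The flux is $J=s_Lv$, so the fluid just in front of the wall moves with velocity $(1-r)v$. Equation (8) determines the interior pressure that was left open in (1),

$$
p_C=p_c-\frac{\mu v}{1-r}.
$$

For a planar bubble, the wave ahead of the wall carries the pressure step $p_C-p_A=w_Hc_H(1-r)v$, which is the linearization of (1). Eliminating $p_C$, we find

$$
v_{\rm planar}=\frac{\Delta p}{Z+\mu}+O(\Delta p^2). \tag{11}
$$

Equivalently $v_{\rm planar}=v_0/[(1-r)(1+f)]$. At this order the earlier prescriptions amount to choices of $f$. LTE sets $f=0$. The prescription of [8] gives $v=v_0$ and so corresponds to $f=r/(1-r)$, as does (1) with the interior held at $T_A$.

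For a round bubble of large radius $vt$, the flow at distance $\varrho$ well inside the sound front is $(1-r)v\,(vt/\varrho)^{n-1}$. Integrating the Euler equation out to the front gives $p_C-p_A=O(v^2)$ for $n\ge3$, and $O(v^2\ln v)$ for $n=2$, as in [7]. The linear hydrodynamic resistance is thus absent, and as $\Delta p\to0$

$$
v_{\rm spherical}\simeq\frac{\Delta p}{\mu}. \tag{12}
$$

The neglected inertia is small for $v\ll fc_H$, up to the logarithm for $n=2$. In this range a spherical bubble is faster than a planar one by the factor $1+1/f$, and its velocity is set entirely by the horizon integral.

**A bound on the friction.** We can bound (7) without constructing the wall, at the price of one more hypothesis.

(C) The static wall approaches the two branes uniformly, together with first derivatives. Along its horizon, $a$ and $\phi$ interpolate monotonically between $(a_H,\phi_H)$ and $(a_L,\phi_L)$. On the range of $\phi$ covered by the geometry,

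$$
0<U\le U(\phi_L),\qquad |U'|\le g_1U,\qquad U''\le g_2U,
$$

with constants $g_2\ge0$ and $g_1^2<2(n+1)/n$.

In the *Supplemental material* we show by a maximum principle that (C) implies

$$
0<\mu\le C\,w_L,\qquad C=\frac{2nA+\sqrt{2(1+ng_2)}\;|\phi_L-\phi_H|}{\sqrt{n+1-ng_1^2/2}}, \tag{13}
$$

where $A^2=\big[1+\sqrt{1+2(n-1)g_1^2}\,\big]/[2(n-1)]$. The potential of [5] admits $g_1=g_2=1$, which gives $C=2\sqrt{1+\sqrt3}+\sqrt3\,|\phi_L-\phi_H|$.

The friction is thus controlled by the enthalpy of the low entropy phase, although the wall connects it to a much denser one. To first order in the supercooling,

$$
\Big[1-r+\frac{C\,r}{(1-r)c_H}\Big]^{-1}\le\frac{v_{\rm planar}}{v_0}<\frac1{1-r},
\qquad
v_{\rm spherical}\ge\frac{\Delta p}{C\,w_L}. \tag{14}
$$

The first inequality turns the expectation of [5] into an error estimate. At this order the perfect fluid velocity becomes exact when $r$ and $Cr/c_H$ tend to zero.

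**Thick walls at finite supercooling.** Suppose that $|c_s^2|=O(\epsilon^2)\ll1$ over the range of entropies involved, including the unstable branch, and that the nonhydrodynamic modes stay gapped. The wall then has width $O(1/\epsilon T_c)$ and velocities are $O(\epsilon)$. The results of this section hold at leading order in $\epsilon$, with no expansion in $v/c_s$.

Write the homogeneous branes as $ds^2=-N^2dt^2+dz^2+a^2d\vec x^{\,2}$ and label them by $m=\ln s$. They define two coefficients,

$$
\nu=\frac{Q[\partial_m]_{\rm horizon}}{2\pi T},\qquad
K=\frac1{8\pi G\,Ts}\int_{\rm horizon}^\infty dz\,N a^{n-2}\,Q[\partial_m], \tag{15}
$$

where $\partial_m$ is taken at fixed $\rho=Na^{n-1}$. The first is the longitudinal kinematic viscosity. The second gives the gradient free energy density $\frac12TsK(\partial_xm)^2$ (compare the order parameter action of [17]).

With $d\xi=dx/\sqrt K$ and $\Lambda(s)=\nu/\sqrt K$, a steady wall obeys (see the *Supplemental material*)

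$$
s\,\partial_\xi^2m-\Lambda\,j\,\partial_\xi m=\frac{p(s)-\Pi}{T_c}+\frac{j^2}{s}. \tag{16}
$$

The constants $j$ and $\Pi$ are the fluxes of entropy and momentum along $x$. This is a viscosity–capillarity equation of the type studied in [18], with no adjustable coefficient.

For the static wall, (16) integrates to $(\partial_\xi m)^2=2W/(T_cs)$, where $W(s)=\varepsilon(s)-T_cs+p_c$ is the free energy barrier. Equation (7) reduces to $\mu=T_cs_L^2\int dx\,\nu(\partial_xm)^2/s$, and hence

$$
\mu=s_L^2\int_{s_L}^{s_H}\frac{ds}{s^{5/2}}\,\Lambda(s)\sqrt{2T_cW(s)} . \tag{17}
$$

When the potential approaches the critical exponential $U\propto e^{\sqrt{2/n}\,\phi}$ over a long range of $\phi$, (15) gives $\Lambda\to2$. The friction then follows from the equation of state alone, at any entropy ratio. Effective equations and domain walls for nearly critical potentials were obtained by large-$D$ methods in [19], and we do not claim the case $\Lambda=2$ of (16) as new.

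The thick wall regime also contains the neighbourhood of any generic critical endpoint, where $\Lambda$ tends to a constant. Put $\delta=\frac12\ln(s_H/s_L)\ll1$ and $s=\sqrt{s_Hs_L}\,e^{\delta y}$. Both phases have sound speed $c_0=O(\delta)$, and the equation of state is cubic,

$$
\frac{T-T_c}{T_c}=\tfrac12c_0^2\,\delta\,(y^3-y).
$$

The supercooled medium has $1/\sqrt3\le y_A<1$, where the lower end is the spinodal.

Equation (16) can now be solved exactly. For a wall with Mach number $M=v/c_0$, the states in front of it and behind it are

$$
y_\pm=-\frac{\Lambda M}3\pm D,\qquad D=\sqrt{1+\Big(2-\frac{\Lambda^2}3\Big)M^2}. \tag{18}
$$

Matching to the shock that precedes a planar bubble gives

$$
2DM=(y_+-y_A)\sqrt{\tfrac12\big(y_+^2+y_+y_A+y_A^2-1\big)} . \tag{19}
$$

We prove in the *Supplemental material* that (19) has exactly one solution with $M>0$ and $y_+>y_A$, for every $y_A$ in the metastable range. It determines both the velocity and the state inside the bubble.

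Linearizing (19) gives $M=(1-y_A)/(2+\Lambda/3)$, which is (11) with

$$
f=\Lambda/6 .
$$

The same value follows from (17). So LTE is not recovered at the critical point, even though the wall becomes much thicker than the thermal length. For $\Lambda=2$, a slow planar wall moves at $3/4$ of its LTE velocity.

**Discussion.** We have obtained the third junction condition for slow holographic walls from equilibrium data. The same quadratic form $Q$ gives the friction when evaluated on the horizon, and the stiffness of a thick wall when integrated over the bulk.

Equations (7), (11) and (12) rest on (A) and (B). The bound (13) also needs (C), and (16)–(19) are the leading terms of a derivative expansion. We have not compared these results with simulations.

Several questions remain. i) Evaluating (7) on the known static walls [15] would predict the interior pressure and the slope of $v(T_A)$ in time-dependent simulations, with no fit. ii) For thin walls at finite velocity, (5) is exact but does not close on static data. iii) It would be good to derive the monotonicity in (C) from the field equations. iv) Our argument needs a horizon on both sides, so confining transitions require a separate treatment. v) At finite density $\mu$ should become a matrix coupling the entropy and charge fluxes, for which the charged Stokes equations of [14] are a natural starting point.

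## References

[1] C. Caprini et al., arXiv:1910.13125.

[2] J. R. Espinosa, T. Konstandin, J. M. No and G. Servant, arXiv:1004.4187.

[3] M. Carena, A. Ireland, B. Laurent, T. Ou and I. R. Wang, arXiv:2612.31337.

[4] Y. Bea et al., arXiv:2104.05708.

[5] R. A. Janik, M. Järvinen, H. Soltanpanahi and J. Sonnenschein, arXiv:2205.06274.

[6] Y. Bea et al., arXiv:2202.10503.

[7] L. Li, S.-J. Wang and Z.-Y. Yuwen, arXiv:2302.10042; see also arXiv:2311.07347.

[8] M. Sanchez-Garitaonandia and J. van de Vis, arXiv:2312.09964.

[9] W.-Y. Ai, B. Garbrecht and C. Tamarit, arXiv:2109.13710; W.-Y. Ai, B. Laurent and J. van de Vis, arXiv:2303.10171 and arXiv:2411.13641.

[10] F. Bigazzi, A. Caddeo, T. Canneti and A. L. Cotrone, arXiv:2104.12817; F. Bigazzi, A. L. Cotrone, N. Pinzani-Fokeeva and T. Trabocchi, arXiv:2606.19166.

[11] A. Caddeo, O. Henriksson, C. Hoyos, M. Sanchez-Garitaonandia and P. Tarancón-Álvarez, arXiv:2611.13102.

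[12] S. W. Hawking and J. B. Hartle, Commun. Math. Phys. **27**, 283 (1972).

[13] C. Eling and Y. Oz, arXiv:1103.1657.

[14] A. Donos and J. P. Gauntlett, arXiv:1506.01360; E. Banks, A. Donos and J. P. Gauntlett, arXiv:1507.00234.

[15] R. A. Janik, J. Jankowski and H. Soltanpanahi, arXiv:1704.05387; M. Attems, Y. Bea, J. Casalderrey-Solana, D. Mateos and M. Zilhão, arXiv:1905.12544.

[16] S. Fischetti, D. Marolf and J. E. Santos, arXiv:1212.4820; P. Figueras and T. Wiseman, arXiv:1212.4498.

[17] F. R. Ares, O. Henriksson, M. Hindmarsh, C. Hoyos and N. Jokela, arXiv:2109.13784.

[18] M. Slemrod, Arch. Rational Mech. Anal. **81**, 301 (1983).

[19] M. Järvinen, L. B. Putra and D. Weissman, arXiv:2611.10203.

[20] R. Emparan, R. Suzuki and K. Tanabe, arXiv:1302.6382.

[21] M. Shearer and Y. Yang, Proc. Roy. Soc. Edinburgh A **125**, 675 (1995).

## Supplemental material

### Proof of the friction bound

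The Euclidean section of the static wall is a smooth Riemannian manifold, on which the horizon consists of interior points. The field equations are

$$
R_{\mu\nu}=-Ug_{\mu\nu}+\tfrac12\partial_\mu\phi\,\partial_\nu\phi,\qquad\nabla^2\phi=-nU',\qquad\nabla^2\alpha=U,
$$

the last being the $yy$ component of the first. We write $U_L=U(\phi_L)$ and use Bochner's identity

$$
\tfrac12\nabla^2|\nabla F|^2=|\nabla\nabla F|^2+\nabla F\cdot\nabla\nabla^2F+R_{\mu\nu}\nabla^\mu F\,\nabla^\nu F .
$$

*Gradient estimates.* For $X=|\nabla\phi|^2$ the identity gives

$$
\tfrac12\nabla^2X\ge X\big(\tfrac12X-U-nU''\big).
$$

At a positive maximum the left side is nonpositive, so $X\le2(1+ng_2)U_L$ there.

For $P=|\nabla\alpha|^2$, the Hessian of $\alpha$ has the eigenvalue $P$ in each of the $n-1$ directions $\vec y$. With $\chi=\nabla\alpha\cdot\nabla\phi$ we get

$$
\tfrac12\nabla^2P\ge(n-1)P^2-UP+U'\chi+\tfrac12\chi^2\ge(n-1)P^2-UP-\tfrac12g_1^2U^2 .
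$$

At a maximum this forces $P\le A^2U_L$.

By (C), each supremum is attained in the wall geometry, attained in one of the two limiting branes, or approached at the AdS boundary. The argument above covers the first two cases. At the boundary $X\to0$ and $P\to U/(n+1)<A^2U_L$. Both estimates therefore hold everywhere, and on the horizon

$$
\Big|\frac{d\alpha}{d\ell}\Big|\le A\sqrt{U_L},\qquad\Big|\frac{d\phi}{d\ell}\Big|\le\sqrt{2(1+ng_2)U_L}.
$$

We apply these to one factor in each square in (7). By monotonicity, $\int(a_L/a)^{n-1}|d\alpha|\le1/(n-1)$ and $\int(a_L/a)^{n-1}|d\phi|\le|\phi_L-\phi_H|$. Using $4Gs_L=a_L^n$, we obtain

$$
\mu\le\frac{s_L\,a_L\sqrt{U_L}}{4\pi}\Big[2nA+\sqrt{2(1+ng_2)}\,|\phi_L-\phi_H|\Big]. \tag{S1}
$$

*The homogeneous brane.* It remains to bound $a_L\sqrt{U_L}$. Write the $L$ brane as $ds^2=a^2(-h\,dt^2+d\vec x^{\,2})+d\sigma^2/h$, with dots denoting $d/d\sigma$. Its equations are

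$$
\ddot\alpha=-\frac{\dot\phi^2}{2n},\qquad\dot h=\frac{4\pi T_c\,a_L^n}{a^{n+1}},\qquad
\frac{d(a^{n+1}h\dot\alpha)}{d\sigma}=a^{n+1}U,\qquad\frac{d(a^{n+1}h\dot\phi)}{d\sigma}=-na^{n+1}U'.
$$

The first equation and the AdS asymptotics give $\dot\alpha>0$. The last two imply that $Y=-\dot\phi/\dot\alpha$ satisfies

$$
h\dot\alpha\,\dot Y=nU'-UY,
$$

with $Y=nU'/U$ at the horizon. If $|Y|$ exceeded $ng_1$ somewhere, it would keep growing towards the horizon, contradicting its value there. Thus $|Y|\le ng_1$, and

$$
\frac{d\ln\dot\alpha}{d\alpha}=-\frac{Y^2}{2n}\ge-\frac{ng_1^2}2.
$$

At the horizon $\dot\alpha=U_L/\dot h=a_LU_L/(4\pi T_c)$. Therefore

$$
1=\int\frac{\dot h}{\dot\alpha}\,d\alpha\le\frac{(4\pi T_c)^2}{a_L^2U_L}\,\frac1{n+1-ng_1^2/2}.
$$

Inserting this in (S1) proves (13).

*The potential of [5].* Here $n=2$ and $U=3\cosh(\phi/\sqrt3)+\phi^4/10$, which increases for $\phi\ge0$. Using $\sinh\le\cosh$, $\cosh(\phi/\sqrt3)\ge1+\phi^2/6$ and $3-\sqrt3>6/5$, we find for $\phi\ge0$

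$$
U-U'\ge\tfrac1{10}\big[(\phi^2-2\phi-2)^2+2(\phi-2)^2\big]\ge0,\qquad
U-U''\ge2-\tfrac{13}{15}\phi^2+\tfrac1{10}\phi^4>0 .
$$

So $g_1=g_2=1$ is admissible for a wall with $0\le\phi\le\phi_L$.

### The thick wall equation

*Gradient energy.* For a static, slowly varying geometry we use $\rho=Na^{n-1}$ as the radial coordinate and take $x$ constant along its gradient lines,

$$
ds^2=N^2dt_E^2+E^2d\rho^2+B^2dx^2+a^2d\vec y^{\,2}.
$$

The horizon is at $\rho=0$. For a diagonal metric, after integration by parts, the terms of $\sqrt g\,R$ that contain $x$ derivatives are

$$
\frac{\sqrt g}{B^2}\Big[\Big(\sum_i\partial_x\ln h_i\Big)^2-\sum_i(\partial_x\ln h_i)^2\Big],
$$

where $h_i$ runs over $E$, $N$ and the $n-1$ copies of $a$. In our gauge $\partial_x\ln N=-(n-1)\partial_x\alpha$. The terms with $\partial_xE$ then cancel, and the bracket equals $-n(n-1)(\partial_x\alpha)^2$. The free energy per unit wall area is therefore

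$$
F=\int dx\Big[f_0+\frac1{16\pi G}\int d\rho\,\frac{\rho E}{B}\,Q[\partial_x]\Big],
$$

where $f_0$ is the functional for $x$-independent fields, including horizon and boundary terms.

At fixed horizon area, $f_0$ is stationary on the homogeneous brane, with value $\varepsilon(s)-Ts$. We insert these branes with $s\to s(x)$. The true fields differ from them at $O(\partial_x^2)$, which by stationarity changes $F$ only at $O(\partial_x^4)$. Since $B=a$ and $E\,d\rho=dz$,

$$
F=\int dx\big[\varepsilon(s)-Ts+\tfrac12TsK(\partial_xm)^2\big],
$$

with $K$ as in (15).

*Momentum balance.* In the Landau frame the energy flux of a steady wall is $T_csu$ at leading order, so $j=su$ is constant. Through $O(\epsilon^2)$ the momentum flux is

$$
\Pi=p(s)+T_cs\,u^2-T_cs\,\nu\,\partial_xu+\Pi_K, \tag{S2}
$$

where $\Pi_K$ contains two derivatives of $s$ and no velocity. Redefining $s$ by two-derivative terms changes $p(s)$ only at $O(\epsilon^4)$, so $\Pi_K$ is unambiguous.

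Any slowly varying profile can be held in equilibrium by a weak external gravitational potential. Requiring force balance to agree with stationarity of the free energy gives $\partial_x\Pi_K=s\,\partial_x(\delta F_{\rm grad}/\delta s)$, where $F_{\rm grad}$ is the gradient term of $F$. Now

$$
\frac{\delta F_{\rm grad}}{\delta s}=-T_c\big[\partial_\xi^2m+\tfrac12(\partial_\xi m)^2\big],
$$

so $\Pi_K=-T_cs\,\partial_\xi^2m$. Substituting this and $u=j/s$ into (S2) gives (16).

*The critical exponential.* In units $4\pi T=1$, and dropping an additive constant in $m$, the branes are

$$
ds^2=a^2\Big(-h\,dt^2+\frac{d\sigma^2}h+d\vec x^{\,2}\Big),\qquad a^n=e^\sigma,\qquad h=1-e^{m-\sigma},\qquad\phi=-\sqrt{2n}\,\alpha .
$$

Then $Q[\partial_m]=(\partial_m\sigma)^2$. Holding $\rho^2=e^{2\sigma}-e^{m+\sigma}$ fixed gives $\partial_m\sigma=1/(2R-1)$, where $R=e^{\sigma-m}$. Hence

$$
\nu=2,\qquad K=2\int_1^\infty\frac{dR}{(2R-1)^2}=1,\qquad\Lambda=2 .
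$$

For small negative $c_s^2$, a mode of wavenumber $k$ grows at a rate obeying $\Omega^2+\nu k^2\Omega+c_s^2k^2+Kk^4=0$. With these values $\Omega=|c_s|k-k^2$. This is the known large-$D$ Gregory–Laflamme rate [20], which checks (15) independently.

### The solution near a critical endpoint

*The wall.* Let the wall move to the right into the $H$ phase, so that $j\simeq-sv$. With primes denoting $d/d(c_0\xi)$, the leading terms of (16), which are $O(\delta^3)$, give

$$
y''+\Lambda My'=\tfrac12(y^3-y)-M^2y+\text{const}=\tfrac12(y-y_+)(y-y_-)(y+y_++y_-).
$$

Comparing the linear terms of the two cubics gives

$$
2M^2=y_+^2+y_+y_-+y_-^2-1 .
$$

A subsonic wall connects two saddles of this equation. For a cubic, such connections are known to be parabolas in the phase plane [21], here $y'=\frac12(y_+-y)(y-y_-)$. On this curve $y''=[\frac12(y_++y_-)-y]\,y'$, while the cubic equals $-(y+y_++y_-)\,y'$. The equation therefore holds precisely when $y_++y_-=-2\Lambda M/3$. The two conditions together give (18).

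*The shock.* The shock between $y_+$ and $y_A$ has Mach number $S$, with $2S^2=y_+^2+y_+y_A+y_A^2-1$. Continuity gives the velocity of the fluid between the two fronts, in units of $c_0\delta$, both as $M(y_+-y_-)$ and as $S(y_+-y_A)$. Equating these gives (19).

*Existence and uniqueness.* Define $\Phi(M)=2DM-(y_+-y_A)S$ on the set $I$ of $M\ge0$ where $D$ is real and $y_+>y_A$. We first show that $d\Phi/dM>0$ at every zero.

Put $\beta=\Lambda M/3$. On $I$ we have $D>\beta+1/\sqrt3$ and $D^2\ge1-3\beta^2$. Using the first inequality for $\beta\ge1/(2\sqrt3)$ and the second otherwise, we get $D^2>3/4$. With $c_+^2=(3y_+^2-1)/2$, differentiation gives

$$
\frac{d\Phi}{dM}=\frac{4D^2-2}{D}-\frac{S^2+c_+^2}{2S}\,\frac{dy_+}{dM},\qquad
\frac{dy_+}{dM}=\frac{D^2-1}{DM}-\frac\Lambda3\le\frac{2M}D .
$$

If $D\le1$, then $dy_+/dM<0$ and so $d\Phi/dM>0$.

If $D>1$, we use the inequalities $M<S<c_+$. The first holds at a zero of $\Phi$ because $y_-<y_A$, and the second holds because $y_A<y_+$. The subtracted term is then less than $2c_+^2/D\le(3D^2-1)/D$, which is smaller than $(4D^2-2)/D$. So again $d\Phi/dM>0$.

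Now $\Phi(0)<0$, while $\Phi=2DM>0$ at any endpoint of $I$ where $y_+=y_A$. If the component of $I$ containing $M=0$ is unbounded, the estimates $(y_+-y_A)S\le D^2/\sqrt2$ and $D^2\le1+2M^2$ show that $\Phi>0$ for $M>1/\sqrt6$. In either case this component contains a zero. It contains only one, since $\Phi$ can cross zero only upwards. On any other component $\Phi$ starts positive and therefore never vanishes. Hence (19) has exactly one solution with $M>0$ and $y_+>y_A$.
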